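\documentclass[journal,letterpaper,final,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\cI}{{\mathfrak I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fF}{{\mathbb F}}
\newcommand{\bs}{{\mathbf s}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title{A random walk proof of polarization\\ for the two-user multiple-access channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the theorem of \c{S}a\c{s}o\u{g}lu, Telatar and
Yeh that Ar{\i}kan's construction polarizes a two-user multiple-access
channel to five extremals. The proof follows a single distribution on the
input alphabet, that of the difference between the input and a sample
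from its posterior. A run of minus steps turns this distribution into a
random walk on a finite group, and the limit of the walk identifies the
extremal. No estimate of the entropy gained in a polarization step is
needed. The coding theorem is recovered as well: the uniform-input sum
rate is achieved with block error probability $o(2^{-n^\beta})$ for every
$\beta<1/2$, where $n$ is the block length.
\end{abstract}

\section{Introduction}

Ar{\i}kan's polar transform~\cite{Arikan2009} turns independent copies of
a binary-input channel into channels that are, with few exceptions, nearly
noiseless or nearly pure noise. \c{S}a\c{s}o\u{g}lu, Telatar and
Yeh~\cite{STY} showed that when both users of a multiple-access channel
(MAC) apply the transform, five kinds of channels emerge, and that the
resulting codes achieve the sum rate of uniform inputs. This note gives a
simpler proof of these results.

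That the relevant mutual informations converge is a routine martingale
fact. The difficulty is to identify the limits, and the known proofs do
this by describing the channels that a polarization step leaves nearly
unchanged. In~\cite{STY} the description comes from an entropy inequality
of \c{S}a\c{s}o\u{g}lu~\cite{Sasoglu2010}. Proofs for general groups
obtain it from Bhattacharyya parameters and a triangle inequality between
them~\cite{SP},~\cite{NR}, or from a direct study of the posterior
distributions~\cite{NT}. The simplest proof we know is
Nasser's~\cite{Nasser2018}. It regards a channel as a measure on the
simplex of posteriors, invokes the weak-$*$ compactness of the space of
such measures and the continuity of the transform on it, and classifies
the measures whose entropy the minus step preserves.

Here this step is bypassed. A limit that is known to exist may be computed
along any subsequence, and almost every sequence of polarization steps
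contains arbitrarily long runs of minus steps. Along such runs the limit is
computed by Lemma~\ref{lem:nu} below, whose proof takes a few lines, and
by the convergence of a random walk on a finite group. Apart from the
standard recursive structure of polar codes, we use without proof only
basic properties of entropy, the martingale convergence theorem, and the
strong law of large numbers.

\section{Preliminaries}
\label{sec:preliminaries}

Let $q$ be a prime; logarithms are to the base $q$ unless marked otherwise.
Consider a MAC $P$ with independent inputs $X,W$, each uniform on $\fF_q$,
and output $Y$ in an arbitrary alphabet $\cY$. Put
$$
\cK(P):=\bigl(I^{(1)}(P),I^{(2)}(P),I^{(12)}(P)\bigr)
:=\bigl(I(X;YW),\,I(W;YX),\,I(XW;Y)\bigr).
$$
The region $\cI(P)$ consists of the nonnegative pairs $(R_1,R_2)$ with
$R_1\le I^{(1)}(P)$, $R_2\le I^{(2)}(P)$ and $R_1+R_2\le I^{(12)}(P)$.
Equality in the last constraint defines its \emph{dominant face}.

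We treat $S:=(X,W)$ as one input, uniform on the group $G:=\fF_q^2$, and
write $p(s):=\Pr[S=s\mid Y]$ for its posterior, a random probability
vector. The subgroups of $G$ are $0$, $G$, and the lines through the
origin, among them $L_1:=\fF_q\times\{0\}$ and $L_2:=\{0\}\times\fF_q$.
For a subgroup $A$, let
$$
H_A(P):=H(S+A\mid Y)
$$
be the conditional entropy of the coset of $A$ that contains the input.
Knowing $S+L_1$ is knowing $W$, and knowing $S+L_2$ is knowing $X$. The
chain rule therefore gives
\begin{equation}
\label{eq:I-H}
I^{(j)}=1-H_0+H_{L_j}\quad(j=1,2),\qquad I^{(12)}=2-H_0 .
\end{equation}

For a distribution $\nu$ on $G$, we denote by $\nu/A$ its image in $G/A$,
and by $\nu^{*m}$ its $m$-fold convolution. We recall the textbook fact
that \emph{if $\nu(0)>0$, then $\nu^{*m}$ converges to the uniform
distribution $u$ on the subgroup $N$ generated by the support of $\nu$.}%
\footnote{The supports of $\nu^{*m}$ increase to $N$, so
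$\nu^{*r}=cu+(1-c)\rho$ for some $r$, some $0<c<1$ and some distribution
$\rho$ on $N$. Since $u*\sigma=u$ for every distribution $\sigma$ on $N$,
the total variation distance from $\nu^{*m}$ to $u$ is at most
$(1-c)^{\lfloor m/r\rfloor}$.}

\section{Polarization}
\label{sec:polarization}

Let $(S_1,Y_1)$ and $(S_2,Y_2)$ be independent copies of $(S,Y)$. Each user
applies Ar{\i}kan's map to its own inputs: $X_1=U_1+U_2$, $X_2=U_2$, and
$W_1=V_1+V_2$, $W_2=V_2$. In terms of $T_i:=(U_i,V_i)$, this reads
$$
T_1=S_1-S_2,\qquad T_2=S_2,
$$
and $T_1,T_2$ are again independent and uniform on $G$.

\begin{definition}
$P^-$ is the MAC $T_1\to Y_1Y_2$, and $P^+$ is the MAC
$T_2\to Y_1Y_2T_1$. For $\bs=(s_1,\dots,s_\ell)\in\{-,+\}^\ell$, we put
$P^\bs:=(\cdots(P^{s_1})^{s_2}\cdots)^{s_\ell}$.
\end{definition}

Our goal in this section is the main theorem of~\cite{STY}.

\begin{theorem}
\label{thm:polar}
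Let $M:=\{(0,0,0),(0,1,1),(1,0,1),(1,1,1),(1,1,2)\}$, and let
$d(\cdot,M)$ denote Euclidean distance to $M$. For every MAC $P$ as above
and every $\delta>0$,
$$
\lim_{\ell\to\infty}\frac1{2^\ell}\,
\#\bigl\{\bs\in\{-,+\}^\ell\colon d(\cK(P^\bs),M)\ge\delta\bigr\}=0 .
$$
\end{theorem}

\begin{remark}
\label{rmk:five}
The points of $M$ are the values of
$$
\kappa(N):=\bigl(1-\log|N\cap L_1|,\;1-\log|N\cap L_2|,\;2-\log|N|\bigr)
$$
as $N$ ranges over the subgroups of $G$:
$$
\begin{array}{c|ccccc}
N & G & L_1 & L_2 & \text{any other line} & 0\\ \hline
\kappa(N) & (0,0,0) & (0,1,1) & (1,0,1) & (1,1,1) & (1,1,2)
\end{array}
$$
The triple $\kappa(N)$ is that of the channel whose output is the coset
$S+N$.
\end{remark}

We will deduce Theorem~\ref{thm:polar} from its almost sure version,
Theorem~\ref{thm:limit}. The proof uses one auxiliary object. Draw $S'$
from the posterior, so that $S$ and $S'$ are independent and identically
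distributed given $Y$, and let
$$
\nu_P:=\text{the distribution of }S-S'.
$$
Whatever the output alphabet may be, $\nu_P$ is a vector of $|G|$ numbers.

\begin{lemma}
\label{lem:nu}
For every MAC $P$ and every subgroup $A$,
\begin{itemize}
\item[(i)] $\nu_{P^-}=\nu_P*\nu_P$,
\item[(ii)] $-\log\nu_P(A)\le H_A(P)\le H(\nu_P/A)$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(i) Take independent copies $(S_i,S_i',Y_i)$, $i=1,2$, of $(S,S',Y)$.
Given $Y_1Y_2$, the variable $T_1':=S_1'-S_2'$ is an independent copy of
$T_1$, and
$$
T_1-T_1'=(S_1-S_1')+(S_2'-S_2).
$$
The two summands are independent. Each has distribution $\nu_P$, since $S$
and $S'$ are exchangeable.

(ii) Given $S$ and $Y$, the event $S-S'\in A$ has probability $p(S+A)$.
By Jensen's inequality,
$$
H_A(P)=E[-\log p(S+A)]\ge-\log E[p(S+A)]=-\log\nu_P(A).
$$
Writing bars for cosets of $A$, we also have
$$
H_A(P)=H(\bar S\mid YS')=H(\bar S-\bar S'\mid YS')
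\le H(\bar S-\bar S')=H(\nu_P/A).
$$
\end{IEEEproof}

The two bounds in (ii) coincide when $\nu_P$ is uniform on a subgroup, and
by (i) repeated minus steps drive $\nu_P$ toward such a distribution. To
exploit this, let $B_1,B_2,\dots$ be independent uniform signs, and put
$P_0:=P$ and $P_\ell:=P_{\ell-1}^{B_\ell}$.

\begin{lemma}
\label{lem:martingale}
For every subgroup $A$, the process $H_A(P_\ell)$ is a bounded
supermartingale. For $A=0$ it is a martingale.
\end{lemma}

\begin{IEEEproof}
The values lie in $[0,\log|G|]$. For any MAC $P$, again with bars for
cosets of $A$,
$$
H_A(P^-)+H_A(P^+)=H(\bar T_1\mid Y_1Y_2)+H(\bar T_2\mid Y_1Y_2T_1)
\le H(\bar T_1\bar T_2\mid Y_1Y_2)=H(\bar S_1\bar S_2\mid Y_1Y_2)=2H_A(P),
$$
with equality if $A=0$.
\end{IEEEproof}

\begin{theorem}
\label{thm:limit}
Almost surely there is a subgroup $N$, depending on the signs, such that
\begin{equation}
\label{eq:limit}
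\lim_{\ell\to\infty}H_A(P_\ell)=\log\frac{|N|}{|N\cap A|}
\qquad\text{for every subgroup }A.
\end{equation}
In particular, $\cK(P_\ell)\to\kappa(N)\in M$.
\end{theorem}

\begin{IEEEproof}
Almost surely, each of the finitely many processes $H_A(P_\ell)$ has a
limit $h_A$, by Lemma~\ref{lem:martingale}, and there are times
$\ell_1<\ell_2<\cdots$ such that $\ell_j$ is followed by at least $j$
consecutive minus signs. Fix a sign sequence with both properties. Passing
to a subsequence of the $\ell_j$, we may assume that the vectors
$\nu_{P_{\ell_j}}$ converge to a distribution $\nu$. Taking $A=0$ in
Lemma~\ref{lem:nu}(ii) gives $\nu_{P_\ell}(0)\ge1/|G|$ for all $\ell$, so
$\nu(0)>0$.

Fix $k$. By Lemma~\ref{lem:nu}(i), for $j\ge k$ the distribution
$\nu_{P_{\ell_j+k}}$ is the $2^k$-fold convolution of $\nu_{P_{\ell_j}}$,
and so it tends to $\nu^{*2^k}$ as $j\to\infty$. Applying
Lemma~\ref{lem:nu}(ii) to $P_{\ell_j+k}$ and letting $j\to\infty$, we get
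$$
-\log\nu^{*2^k}(A)\le h_A\le H\bigl(\nu^{*2^k}/A\bigr).
$$
Now let $k\to\infty$. Then $\nu^{*2^k}$ tends to the uniform distribution
$u$ on a subgroup $N$. As $u/A$ is uniform on $|N|/|N\cap A|$ cosets, one
of which is $A$, both bounds tend to $\log(|N|/|N\cap A|)$. This
proves~\eqref{eq:limit}. The last claim follows from~\eqref{eq:I-H} and
Remark~\ref{rmk:five}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:polar}]
The fraction in the statement is $\Pr[d(\cK(P_\ell),M)\ge\delta]$. It
vanishes in the limit because $d(\cK(P_\ell),M)\to0$ almost surely.
\end{IEEEproof}

\section{Rate of polarization}
\label{sec:rate}

Theorem~\ref{thm:limit} supplies a subgroup $N$ along with the limiting
triple, and $H_N(P_\ell)\to0$. The receiver thus learns the coset $S+N$.
We now show that it does so reliably enough for coding, with one argument
for all five extremals.

For $d\in G$ and a subgroup $A$, define the Bhattacharyya parameters
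$$
Z_d(P):=E\sum_{s\in G}\sqrt{p(s)p(s+d)}\in[0,1],\qquad
Z^A(P):=\sum_{d\notin A}Z_d(P).
$$
Note that $1-\nu_P(A)$ and $Z^A(P)$ are the expected sums of $p(s)p(s')$
and of $\sqrt{p(s)p(s')}$, respectively, over the pairs with
$s-s'\notin A$. From $t\le\sqrt t$ on $[0,1]$ and the Cauchy--Schwarz
inequality we obtain
\begin{equation}
\label{eq:Z-nu}
1-\nu_P(A)\le Z^A(P)\le|G|\sqrt{1-\nu_P(A)}.
\end{equation}

The code is that of~\cite{STY}. Let $n=2^\ell$, and let $F_n$ be the
$\ell$th Kronecker power of
$\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ with its rows
in bit-reversed order. The users send $X^n=U^nF_n$ and $W^n=V^nF_n$. With
$T_i:=(U_i,V_i)$ independent and uniform, the channels
$P_{(i)}\colon T_i\to Y^nT^{i-1}$, $i=1,\dots,n$, are the channels $P^\bs$
listed in lexicographic order~\cite{Arikan2009},~\cite{STY}.

Fix $0<\epsilon<1/2$ and $0<\beta<\beta'<1/2$. Call the index $i$
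\emph{good} if there is a subgroup $N_i$ with
$$
\|\cK(P_{(i)})-\kappa(N_i)\|<\epsilon\qquad\text{and}\qquad
Z^{N_i}(P_{(i)})\le2^{-n^{\beta'}}.
$$
At a good index, choose $C_i\in\{0,L_1,L_2,G\}$ with $G=N_i\oplus C_i$, and
send information on the coordinates of $T_i$ that span $C_i$. In the order
of the table in Remark~\ref{rmk:five}, information is carried by neither
symbol, by $V_i$, by $U_i$, by either one of the two at the designer's
choice, or by both. At all other indices put $C_i=0$. The symbols that
carry no information are \emph{frozen}: they are drawn independently and
uniformly, and are known to the receiver. This is the rule of~\cite{STY},
with the second condition above specifying the negligible set of symbols
that is discarded there.

The frozen symbols tell the receiver the coset $T_i+C_i$. For
$i=1,\dots,n$ in turn, the successive cancellation decoder picks the most
likely element of this coset under $P_{(i)}$, using its earlier decisions
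in place of $T^{i-1}$. The posteriors are computed by the recursion
of~\cite{Arikan2009}, with the formulas given in the Appendix, so encoding
and decoding take $O(n\log n)$ operations.

\begin{theorem}
\label{thm:rate}
The block error probability of this scheme is $o(2^{-n^\beta})$. The rates
of the two users satisfy $R_1+R_2\to I^{(12)}(P)$ and
$R_j\le I^{(j)}(P)+o(1)$, $j=1,2$, and thus approach the dominant face of
$\cI(P)$.
\end{theorem}

The proof rests on the following lemma, which shows that almost all
indices are good.

\begin{lemma}
\label{lem:fast}
Almost surely, the subgroup $N$ of Theorem~\ref{thm:limit} satisfies
$Z^N(P_\ell)\le2^{-2^{\beta'\ell}}$ for all sufficiently large $\ell$.
\end{lemma}

\begin{IEEEproof}
We use the standard recursions
\begin{equation}
\label{eq:Z-rec}
Z^A(P^+)\le Z^A(P)^2,\qquad Z^A(P^-)\le2|G|\,Z^A(P),
\end{equation}
which are verified in the Appendix, and argue as in Tal's
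proof~\cite{Tal} of the theorem of Ar{\i}kan and Telatar~\cite{AT}. Fix a
sign sequence for which~\eqref{eq:limit} holds and the plus signs have
limiting frequency $1/2$. Since $H_N(P_\ell)\to0$, Lemma~\ref{lem:nu}(ii)
gives $\nu_{P_\ell}(N)\to1$, and then $Z^N(P_\ell)\to0$
by~\eqref{eq:Z-nu}. If some term $Z^N(P_\ell)$ is zero, so are all later
ones, and we are done. Otherwise
$\lambda_\ell:=-\log_2Z^N(P_\ell)$ is finite and tends to infinity.
By~\eqref{eq:Z-rec}, a plus step at least doubles $\lambda_\ell$, and a
minus step lowers it by at most a constant. Hence, for large $\ell$,
$$
\log_2\lambda_{\ell+1}-\log_2\lambda_\ell\ge
\mathbf 1\{B_{\ell+1}=+\}-o(1).
$$
Summing gives $\liminf_\ell\ell^{-1}\log_2\lambda_\ell\ge1/2>\beta'$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:rate}]
Suppose the decoder is given the true $T^{i-1}$ at step $i$. It cannot err
if $C_i=0$. At a good index it does at least as well as the following
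rule: draw $T_i'$ from the posterior of $P_{(i)}$, and output the unique
point common to $T_i'+N_i$ and $T_i+C_i$. This rule is correct whenever
$T_i-T_i'\in N_i$, so by~\eqref{eq:Z-nu} its error probability is at most
$2^{-n^{\beta'}}$. Up to its first error, the actual decoder does have the
true $T^{i-1}$. The block error probability is therefore at most
$n2^{-n^{\beta'}}=o(2^{-n^\beta})$.

By Theorem~\ref{thm:limit} and Lemma~\ref{lem:fast}, all but $o(n)$ indices
are good. At a good index $\kappa(N_i)$ is the point of $M$ nearest to
$\cK(P_{(i)})$, as $\epsilon<1/2$. Theorem~\ref{thm:polar} then gives
$$
\frac1n\sum_{i\text{ good}}\kappa(N_i)=\frac1n\sum_{i=1}^n\cK(P_{(i)})+o(1)
=E[\cK(P_\ell)]+o(1).
$$
The third coordinate of $\kappa(N_i)$ is the number of information symbols
at index $i$. User $j$ has such a symbol only if $N_i\cap L_j=0$, that is,
only if the $j$th coordinate is $1$. Finally,
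$E[I^{(12)}(P_\ell)]=I^{(12)}(P)$ and $E[I^{(j)}(P_\ell)]\le I^{(j)}(P)$
by~\eqref{eq:I-H} and Lemma~\ref{lem:martingale}. The claims on the rates
follow.
\end{IEEEproof}

\section{Discussion}

The proofs of~\eqref{eq:limit} and of Lemma~\ref{lem:fast} use only that
$G$ is a finite abelian group. They therefore also give the multilevel
polarization of~\cite{SP} and~\cite{NT}. Taking $G$ to be a product of
input alphabets gives polarization for any number of users, as
in~\cite{AbbeTelatar} and~\cite{NT}. The number five comes only from the
list of subgroups in Remark~\ref{rmk:five}.

Several ingredients are borrowed. Pairing an entropy martingale with a
second quantity that one of the two steps squares is Ar{\i}kan's
idea~\cite{Arikan2009}. Lemma~\ref{lem:martingale} is standard, see
e.g.~\cite{NR}, and so are the parameters $Z_d$ and their
recursions~\cite{STA},~\cite{SP},~\cite{NR}. The lower bound in
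Lemma~\ref{lem:nu}(ii) is the usual comparison of Shannon entropy with
collision entropy, and conditionally independent copies are a familiar
device in entropy sumset estimates~\cite{Tao}. For binary inputs,
Lemma~\ref{lem:nu}(i) reduces to the known fact that the minus step squares
$E[(p(0)-p(1))^2]$. Related moments appear in~\cite{Dumer}, and averaged
Fourier coefficients of the posterior in~\cite{MT}. A fixed number of
consecutive minus steps is used in~\cite{NT} and~\cite{NasserErgodic}, as
part of the description of nearly unchanged channels. What we have not seen
elsewhere is the use of unbounded runs, together with the two bounds of
Lemma~\ref{lem:nu}(ii), to dispense with such a description.

Like Theorem~\ref{thm:polar} itself, the argument gives no bound on how
fast the fraction of unpolarized channels decays. Polynomial bounds of this
kind are known for single-user channels over prime alphabets, and are
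proved with quantitative entropy inequalities~\cite{GV}.

\section*{Appendix: Proof of~\eqref{eq:Z-rec}}

Let $p_1,p_2$ be the posteriors of $S_1,S_2$; they are independent copies
of $p$. The posterior of $P^-$ is
$$
r(t)=\sum_sp_1(t+s)p_2(s).
$$
Given $Y_1Y_2$, we have $T_1=t$ with probability $r(t)$, and in that case
the posterior of $P^+$ is $s\mapsto p_1(t+s)p_2(s)/r(t)$. The factors
$r(t)$ cancel in $Z_d(P^+)$, and summing first over $t$ gives
$$
Z_d(P^+)=E\sum_{s,t}\sqrt{p_1(t+s)p_1(t+s+d)}\sqrt{p_2(s)p_2(s+d)}
=Z_d(P)^2 .
$$
Summing over $d\notin A$ yields the first inequality. For the second, expand
$r(t)r(t+d)$ and use the subadditivity of the square root:
$$
Z_d(P^-)\le
E\sum_{e,s,t}\sqrt{p_1(t+s)p_1(t+s+d+e)}\sqrt{p_2(s)p_2(s+e)}
=\sum_eZ_{d+e}(P)Z_e(P).
$$
Thus $Z^A(P^-)\le\sum_{f-e\notin A}Z_f(P)Z_e(P)$. In each term at least one
of $e,f$ lies outside $A$, and the other factor is at most $1$. The sum is
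therefore at most $2|G|\,Z^A(P)$.

\end{document}
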